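# Absence of a real-spectrum phase in clean asymmetric chains with long-range interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real many-body spectrum is a standard signature of non-Hermitian localization. Numerics on rings of 12 to 16 sites have indicated that power-law interactions produce such a phase without disorder. We prove that this phase has no thermodynamic limit. On half-filled rings of odd prime length $L$, a fraction of at least $1-1/L$ of the levels is nonreal, for every decay exponent, every nonzero asymmetry and all but finitely many interaction strengths. For almost all parameters the fraction tends to one along all odd lengths. Even half-filled rings have an extra antiunitary symmetry. Their spectrum at strong coupling is nevertheless almost entirely nonreal once a generic, arbitrarily weak, symmetry-preserving interaction is added, and the entanglement entropy is then $\ln L+O(1)$. For the unmodified even ring we also find an explicit region in which a finite fraction of the levels has imaginary parts of order $\sqrt L$.

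## I. Introduction

Interacting quantum systems usually lose the local memory of their initial state. Many-body localization (MBL) is the best studied exception [1]. Asymmetric hopping offers a spectral test of localization. As Hatano and Nelson showed, localized states on a ring keep real energies, whereas extended states move into the complex plane [2].

Hamazaki, Kawabata and Ueda found a corresponding real-complex (RC) transition in a disordered interacting chain [3]. Similar transitions have been seen numerically with quasiperiodic and Stark potentials [4]. All of these potentials break translation symmetry.

Clean systems are less well understood. In Hermitian chains, slow collective motion is expected to restore translation symmetry [5], although signs of MBL have been reported for Coulomb interactions [6]. For asymmetric hopping with nearest-neighbor (NN) interactions, Zhang *et al.* observed that the half-filled spectrum becomes real above a coupling that grows with size, and that it stays complex under doping [7]. Real levels have since been studied in a two-particle, two-orbital model [8].

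Wang, Li and Zhong [9] considered interactions $V/r^\alpha$. From exact diagonalization at $L=12,14,16$ they inferred an RC transition at finite coupling, for example $V_c^{\rm RC}\approx19.7J$ at $\alpha=1$, and a separate transition to area-law entanglement. Does this real-spectrum phase survive in a large system?

We answer this question analytically. Theorem 1 shows that the fraction of nonreal levels, if it has a thermodynamic limit at filling $1/2$, tends to one on both sides of the reported boundary. Theorem 2 treats even rings, where particle-hole symmetry can protect real levels. Theorem 3 establishes a complex phase whose definition involves no numerical cutoff.

Several tools are borrowed. The use of prime lengths to prove generic nondegeneracy is due to Keating, Linden and Wells [10]. The determinant Bethe ansatz, its parametric expansion and the role of $\gcd(N,L)$ come from work on the exclusion process [11,12]. Theorem 3 adapts Herman's subharmonicity argument [13] and the logarithmic potentials used for one particle in Ref. [14].

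Section II introduces the model. Sections III and IV treat its static and dynamical properties, and Sec. V summarizes the results and their limits. Three supporting proofs are in the Appendices.

## II. Model

We consider $N$ hard-core bosons on a ring of $L$ sites, with $0<N<L$:

$$
H=J(e^{g}A+e^{-g}A^\dagger)+VU,\qquad A=\sum_{i=1}^L b^\dagger_{i+1}b_i,\qquad U=\sum_{i<j}d_{ij}^{-\alpha}n_in_j. \tag{1}
$$

Here $J,\alpha>0$, and $g$ and $V$ are real. Up to a reflection this is the Hamiltonian of Ref. [9], with $d_{ij}=\min(|i-j|,L-|i-j|)$ understood as the distance along the ring. The dimension is $D=\binom LN$. The order parameter $f_{\rm Im}$ is the fraction of eigenvalues with ${\rm Im}\,E\ne0$, counted with multiplicity.

Three limits will be useful. At $g=0$ the model is Hermitian. As $\alpha\to\infty$ the interaction becomes NN. At $V=0$ the eigenstates are Slater determinants $\det(\omega_a^{-x_b})$, labeled by sets $\Omega$ of $N$ distinct roots of $\omega^L=(-1)^{N-1}$. They satisfy

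$$
E=J(e^gs+e^{-g}\bar s),\qquad s=\sum_{\omega\in\Omega}\omega,\qquad e^{ik}=\prod_{\omega\in\Omega}\omega . \tag{2}
$$

Here $s$ is the eigenvalue of the normal operator $A$, and $e^{ik}$ is that of the right translation $T$.

For every $V$, the Hamiltonian commutes with $T$. We write $\chi_k(E)$ for its characteristic polynomial at momentum $k$. If $\gcd(N,L)=1$, translations act freely on configurations, so each sector has dimension $D/L$.

## III. Static properties

### A. Spectral real-complex transitions

In a disordered chain, time reversal keeps an isolated real level on the real axis. In a clean chain it exchanges $k$ and $-k$. A real level then requires a degeneracy between two sectors.

**Lemma 1.** *Let $H$ be real and commute with $T$, and let $m_k=\deg\gcd(\chi_k,\chi_{-k})$.*

*(i) Sector $k$ contains at most $m_k$ real levels.*

*(ii) Suppose $H$ depends polynomially on parameters and $m_k\le m$ at one point. Then there is a polynomial in the parameters, nonzero at that point, such that $m_k\le m$ wherever it is nonzero.*

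*Proof.* The polynomials $\chi_k$ and $\chi_{-k}$ have conjugate coefficients, so they have the same real roots with the same multiplicities. This gives (i). Both are monic, and $m_k$ is the corank of their Sylvester matrix. For (ii), take a largest minor of that matrix which is nonzero at the given point. ∎

**Theorem 1.** *Let $\gcd(N,L)=1$. This includes half filling $N=(L\pm1)/2$ on every odd ring.*

*(a) If $L$ is an odd prime, then for every $\alpha$, every $g\ne0$ and all but finitely many $V$,*

$$
f_{\rm Im}\ge1-\frac1L. \tag{3}
$$

*If $\alpha$, $g\neq0$ and $V/J$ are rational, Eq. (3) holds without exception.*

*(b) For general $L$, with $\varphi$ denoting Euler's function,*

$$
f_{\rm Im}\ge1-\frac2L-\frac{2^{L-\varphi(L)}}{D}. \tag{4}
$$

*This holds for all but finitely many $\alpha$, then for all but finitely many $g$, and then for all but finitely many $V$.*

*Proof of (a).* Up to a common sign, the roots in Eq. (2) are the $L$th roots of unity. For prime $L$, every rational linear relation among them has all coefficients equal. Two sets $\Omega$ of equal size and equal sum $s$ therefore coincide.

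For $g\ne0$, the energy in Eq. (2) determines $s$. Hence the spectrum at $V=0$ is simple, and $m_k=0$ for all $k\ne0$. By Lemma 1, these $L-1$ sectors contain no real level, except at finitely many $V$.

For the rational case put $y=e^{-g}$, so that

$$
e^{-g}H/J=A+y^2A^\dagger+\lambda U,\qquad \lambda=yV/J. \tag{5}
$$

At fixed rational $\alpha$ and $V/J$, the resultant of the characteristic polynomials of (5) in sectors $k$ and $-k$ is a polynomial in $y$ with algebraic coefficients. For $k\neq0$ it is nonzero at $y=0$, because $A$ has simple spectrum. By the Hermite-Lindemann theorem, $e^{-g}$ is transcendental for rational $g\ne0$, so it is not a root. ∎

The values of $g$ and $\alpha$ studied in Ref. [9] are rational. For those values, Eq. (3) gives $f_{\rm Im}\ge12/13$ at $L=13$ and $f_{\rm Im}\ge16/17$ at $L=17$, at every rational $V/J$, however large.

Near half filling the last term in Eq. (4) decays faster than any power of $L$. Thus $f_{\rm Im}\to1$ along all odd $L$ for almost every $(\alpha,g,V)$. Equation (4) also covers the rings $L=12,16,20,\dots$ with one particle added to half filling.

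### B. Nearest-neighbor limit and composite lengths

For composite $L$ the free spectrum can be highly degenerate. We prove Theorem 1(b) by applying Lemma 1 at a different point.

*Proof of (b).* Set $y=0$ and $\alpha=\infty$ in Eq. (5), which leaves $A+\lambda\sum_in_in_{i+1}$. For ordered positions $x_1<\dots<x_N$, take

$$
\psi(x)=\det\big[(1-\lambda/z_a)^{-b}z_a^{-x_b}\big]_{a,b=1}^N .
$$

With $e_b$ the $b$th unit vector, this function obeys $\sum_b\psi(x-e_b)=E\psi(x)$, where $E=\sum_az_a$. If $x_{b+1}=x_b+1$, then $\psi(x-e_{b+1})-\lambda\psi(x)$ is a determinant with two equal columns. Each forbidden hop thus supplies exactly the interaction term. Periodicity, $\psi(x_2,\dots,x_N,x_1+L)=\psi(x)$, holds if

$$
z_a^L(1-\lambda/z_a)^N=(-1)^{N-1}\prod_b(1-\lambda/z_b). \tag{6}
$$

At $\lambda=0$ the Jacobian of this system is diagonal and invertible. Every set $\Omega$ therefore continues to a solution analytic in $\lambda$, with unchanged momentum. For small $\lambda$ the resulting $D$ vectors remain a basis.

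We claim that if $s\ne0$, the Taylor series of $E(\lambda)$ determines $\Omega$. Define

$$
\rho=N/L,\qquad c=\prod_b(1-\lambda/z_b)^{1/L},\qquad p_n=\sum_{\omega\in\Omega}\omega^{-n}.
$$

The $L$th root of Eq. (6) reads $z_a(1-\lambda/z_a)^\rho=c\,\omega_a$. Hence $\lambda/z_a=F(\lambda/(c\omega_a))$, where $F(t)$ solves $F=t(1-F)^\rho$. Write $\ln(1-F)=\sum_{n\ge1}\beta_nt^n$ and $(1-F)^{-\rho}=1+\sum_{n\ge1}a_nt^n$. Then

$$
\ln c=\frac1L\sum_{n\ge1}\beta_np_n\Big(\frac\lambda c\Big)^n,\qquad
E=c\Big[s+\sum_{n\ge1}a_np_{n-1}\Big(\frac\lambda c\Big)^n\Big]. \tag{7}
$$

Lagrange inversion gives

$$
\beta_n=\frac{(-1)^n}{n!}\prod_{j=1}^{n-1}(n\rho-j).
$$

Since $\gcd(N,L)=1$, this is nonzero for $1\le n<L$.

By Eq. (7), the coefficient of $\lambda^n$ in $E$ is $s\beta_np_n/L$ plus a polynomial in $s,p_1,\dots,p_{n-1}$. The series therefore determines $s,p_1,\dots,p_{L-1}$ in turn. Together with $p_0=N$, these determine $\Omega$ by Fourier inversion, which proves the claim.

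For small $\lambda\ne0$, every level with $s\ne0$ is consequently simple in the full spectrum. At most $2^{L-\varphi(L)}$ sets have $s=0$. Indeed, $\varphi(L)$ consecutive roots are linearly independent over $\mathbb Q$, so their occupations are fixed by those of the other roots. Thus

$$
\sum_{k\ne0,\pi}m_k\le2^{L-\varphi(L)}.
$$

Lemma 1 extends this bound to all points where a certain polynomial in $y$, $\lambda$ and the numbers $d^{-\alpha}$ is nonzero. As a polynomial in $y$ and $\lambda$, it has coefficients that are finite sums $\sum_nc_nn^{-\alpha}$. One of them has a nonzero limit as $\alpha\to\infty$, and therefore has only finitely many real zeros. For any other $\alpha$, the polynomial vanishes identically in $\lambda$ for only finitely many $y$. For the remaining $y$ it has finitely many roots $\lambda$. Lemma 1(i) now gives Eq. (4). ∎

### C. Spectrum and entanglement of even half-filled rings

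Now let $L=2N$, as in Ref. [9]. Reflection $\mathcal P$ and particle-hole exchange $\mathcal C$ both preserve $U$ and swap $A$ with $A^\dagger$. The product of $\mathcal{CP}$ with complex conjugation is then an antiunitary symmetry *within* each momentum sector. It forces $\chi_k=\chi_{-k}$ and keeps a simple real level of a sector real. This is why even half-filled rings can behave differently from their neighbors.

We test whether this protection yields a stable phase by adding a clean diagonal interaction of logarithmic range:

$$
H_W=H+VW,\qquad W=\sum_{\eta\in\{0,1\}^R}w_\eta M_\eta,\qquad R=\lceil10\log_2L\rceil . \tag{8}
$$

Here $M_\eta$ counts the occurrences of the occupation word $\eta$ around the ring. The real couplings $w_\eta$ may be arbitrarily small. We call $w$ *symmetric* if it is unchanged by reversing or complementing words. In that case $H_W$ retains all the symmetries above.

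**Theorem 2.** *Let $L=2N$ be sufficiently large and $g\ne0$.*

*(a) For every $\alpha$ and almost every $w$, the Hamiltonian $H_W$ has $f_{\rm Im}\ge1-3/L$ for all but finitely many $V$.*

*(b) For every $\alpha$ and almost every symmetric $w$, it has $f_{\rm Im}\ge1-3/L$ for all sufficiently large $V$. For at least this fraction of the levels, the normalized right eigenvectors of definite momentum have half-chain entropy*

$$
\ln L-o(1)\le S_{L/2}\le\ln(4L)+o(1)\qquad(V\to\infty). \tag{9}
$$

*(c) For $W=0$ and all but finitely many $\alpha$, every sector $k\ne0,\pi$ contains nonreal levels for all sufficiently large $V$.*

The mechanism is the collective tunneling of a configuration into its own translate, familiar from Hermitian chains [5].

Consider a sequence of hops from a configuration $\sigma\in\{0,1\}^L$ to $T^r\sigma$, with $0\le r<L$. Particle conservation fixes the net current across bond $(x,x+1)$ up to an integer $m$:

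$$
j_x=\sum_{i=x-r+1}^{x}\sigma_i+m,\qquad X\equiv\sum_xj_x=rN+mL. \tag{10}
$$

The sequence carries the weight $e^{gX}$, and $X$ is a multiple of $N$. The value $X=N$ is reached by moving every particle one step right, which gives $T\sigma$. It is also reached by moving every hole one step left, which gives $T^{-1}\sigma$. With $\mathcal E=U+W$, the amplitudes of these two processes are

$$
t_\pm(\sigma)=\sum_{\sigma\to\sigma^{(1)}\to\dots\to\sigma^{(N-1)}\to T^{\pm1}\sigma}\ \prod_{j=1}^{N-1}\frac1{\mathcal E(\sigma)-\mathcal E(\sigma^{(j)})}, \tag{11}
$$

where all $N$ hops move a particle to the right.

Let $G$ be the group of order $4L$ generated by $T$, $\mathcal P$ and $\mathcal C$. Let $\Gamma$ be either $G$ or its translation subgroup, and suppose that $\mathcal E$ is invariant under $\Gamma$.

**Lemma 2.** *Assume the following.*

- *(A1) The $4L$ images of $\sigma$ under $G$ are distinct, and any image within $N$ hops of $\sigma$ is a translate.*
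- *(A2) A sequence of $N$ right hops reaches $T^r\sigma$ only for $r\equiv\pm1$.*
- *(A3) $\mathcal E(\tau)\ne\mathcal E(\sigma)$ for all $\tau\notin\Gamma\sigma$.*

*Then each sector $k$ has $|\Gamma|/L$ levels with $E/V\to\mathcal E(\sigma)$ as $V\to\infty$, and each of them obeys*

$$
{\rm Im}\,E=\pm2J\Big(\frac JV\Big)^{N-1}[t_+(\sigma)-t_-(\sigma)]\sinh(gN)\sin k+O(V^{-N}). \tag{12}
$$

*Proof.* Expand $H_W/V$ in $\epsilon=J/V$. By (A3), the unperturbed eigenspace in sector $k$ is spanned by one or four Bloch states, one for each translation class in $\Gamma\sigma$.

Canonical degenerate perturbation theory [15] gives a convergent effective matrix on this space, which is Hermitian when $g=0$. Its term of order $n$ is a sum over $n$-hop paths, and $g$ enters only through the weights $e^{gX}$. By (A1), its off-diagonal entries are $O(\epsilon^{N+1})$.

By Eq. (10), the diagonal terms of order $n<N$ contain only paths with $X=0$. They equal their values at $g=0$ and are real.

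At order $N$, the paths with $X\ne0$ are, by (A2), those of Eq. (11) and their reverses. By (A1) and Eq. (10), none of them visits $G\sigma$ at an intermediate step. They therefore carry the ordinary energy denominators, and contribute

$$
2t_+\cosh(gN+ik)+2t_-\cosh(gN-ik).
$$

This is real at $g=0$, so the $g$-independent remainder at order $N$ is real as well. The imaginary part of the entry at this order is $2(t_+-t_-)\sinh(gN)\sin k$.

When $\Gamma=G$, reversing paths shows that $t_\pm(\mathcal P\sigma)=t_\pm(\sigma)$ and $t_\pm(\mathcal C\sigma)=t_\mp(\sigma)$. Gershgorin's theorem places each eigenvalue within $O(\epsilon^{N+1})$ of a diagonal entry, which gives Eq. (12). ∎

The next lemma, proved in Appendix A, shows that Lemma 2 applies to almost every configuration. Its central point is that on a long ring, reaching the particle-hole image of a typical configuration takes more hops than translating it.

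**Lemma 3.** *There is a $G$-invariant set of $D_{\rm reg}=D[1-O(L^{-2})]$ "regular" configurations with the following properties.*

*(i) Each satisfies (A1) and (A2), and its $4L$ images have distinct restrictions to either half of the ring.*

*(ii) Each satisfies (A3) and $t_+\ne t_-$. This holds for almost every $w$ with $\Gamma$ the translations, and for almost every symmetric $w$ with $\Gamma=G$.*

*Proof of Theorem 2.* By Lemmas 2 and 3, each of the $L-2$ sectors with $\sin k\ne0$ has at least $D_{\rm reg}/L$ nonreal levels at large $V$. For large $L$ this gives $f_{\rm Im}\ge1-3/L$.

In case (a), each such level is the only one in its sector near $V\mathcal E(\sigma)$. Its conjugate is therefore not a root of $\chi_k$. Hence $m_k\le\deg\chi_k-D_{\rm reg}/L$, and Lemma 1 extends the bound to all but finitely many $V$.

In case (b), any limit of the eigenvectors as $V\to\infty$ is a momentum eigenstate supported on $G\sigma$. By Lemma 3(i), its expansion in configurations is already a Schmidt decomposition. There are at most $4L$ Schmidt weights, each at most $1/L$. This proves Eq. (9).

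Part (c) follows from Lemma 2 applied to an explicit configuration, given in Appendix B. ∎

These results suggest two reasons for the crossover seen in Ref. [9], although we have not checked them against the data. First, (A1) can fail on a short ring, so that a configuration hybridizes with its particle-hole image before it translates. Second, the factor $(J/V)^{N-1}$ equals $10^{-14}$ at $L=16$ and $V=100J$, comparable to the cutoff $10^{-13}$ used there.

### D. Phase diagram at finite resolution

Equation (12) shows that a nonzero imaginary part can be very small. We now identify a region of the unmodified model in which the imaginary parts grow with system size.

**Theorem 3.** *Let $L=2N$, $W=0$ and $\alpha>1/2$, and fix $V$. For almost every $g$ satisfying*

$$
V^2\zeta(2\alpha)<8J^2\big(e^{2|g|}-1\big), \tag{13}
$$

*there is $\kappa>0$ such that, for all large $L$, at least $\kappa D$ levels have $|{\rm Im}\,E|>\kappa\sqrt L$. Here $\zeta$ is the Riemann zeta function.*

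*Proof.* By reflection we may take $g>0$. At half filling, $U$ differs by a constant from $U_0=\frac14\sum_{i<j}d_{ij}^{-\alpha}Z_iZ_j$, where $Z_i=2n_i-1$. For complex $\gamma$, let $\mu_L^\gamma$ be the eigenvalue distribution of

$$
h(\gamma)=L^{-1/2}\big(Je^\gamma A+Je^{-\gamma}A^\dagger+VU_0\big).
$$

For $r>0$ define $\Phi_r(\gamma)=\int\ln\max(r,|z|)\,d\mu_L^\gamma(z)$. This equals the average of $D^{-1}\ln|\det(z-h(\gamma))|$ over the circle $|z|=r$.

Appendix C shows that all joint moments of $(A,A^\dagger,U_0)/\sqrt L$ converge to those of $(a,\bar a,u)$. Here $a$ is a circular complex Gaussian and $u$ is an independent centered real Gaussian, with

$$
\mathbb E|a|^2=\tfrac14,\qquad \mathbb Eu^2=\tfrac1{16}\zeta(2\alpha). \tag{14}
$$

*Step 1: a bound averaged over flux.* With $\xi=e^{-i\theta}$, the matrix $\xi h(g+i\theta)$ is a polynomial in $\xi$ with constant term $Je^gA/\sqrt L$. The mean of the log-modulus of a polynomial over the unit circle is at least its value at the origin. We apply this to $\det[z-\xi h(g+i\theta)]$ and average over $|z|=r$. Since $A$ is normal, its rescaled eigenvalues converge in law and in moments to $a$. Hence

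$$
\liminf_{L}\,\langle\Phi_r(g+i\theta)\rangle_\theta\ge\mathbb E\ln\max(r,Je^g|a|). \tag{15}
$$

*Step 2: removing the flux.* A closed path of configurations has displacement divisible by $L$. Thus $\det(z-h(\gamma))$ is a Laurent polynomial in $e^{\gamma L}$, with exponents between $-D/L$ and $D/L$. Except at finitely many $z$ it is not identically zero, and it has at most $2D/L$ nonzero roots $\xi_j$. Jensen's formula and the triangle inequality give

$$
\big\langle\ln|e^{(g+i\theta)L}-\xi_j|\big\rangle_\theta-\ln|e^{gL}-\xi_j|\le-\ln\big(1-e^{-|gL-\ln|\xi_j||}\big).
$$

The right side has integral $\pi^2/(3L)$ over real $g$. Summing over roots and averaging over $z$ yields

$$
\int dg\,\big[\langle\Phi_r(g+i\theta)\rangle_\theta-\Phi_r(g)\big]_+\le\frac{2\pi^2}{3L^2}.
$$

These bounds are summable in $L$, so the integrand tends to zero for almost every $g$. Therefore, for almost every $g$ and all rational $r>0$, Eq. (15) holds with $\Phi_r(g)$ in place of its flux average.

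*Step 3: comparison with a real spectrum.* Suppose the conclusion fails at such a $g$. Then along a subsequence, $\mu_L^g(|{\rm Im}\,z|>\kappa)\to0$ for every $\kappa>0$. Weyl's inequality,

$$
\int|z|^{2m}d\mu_L^g\le D^{-1}{\rm Tr}\,(h^\dagger h)^m,
$$

bounds each absolute moment uniformly in $L$. A further subsequence therefore converges, with all its moments, to a measure on the real axis.

These moments are $\lim D^{-1}{\rm Tr}\,h^m$. By Eq. (14) they are those of a real centered Gaussian $x$ of variance

$$
v^2=J^2/2+V^2\zeta(2\alpha)/16.
$$

The limiting measure is thus the law of $x$. Letting $r\to0$ in Eq. (15) gives $\mathbb E\ln|x|\ge\mathbb E\ln|Je^ga|$.

With $\gamma_E$ denoting Euler's constant, $\mathbb E\ln x^2=\ln(v^2/2)-\gamma_E$ and $\mathbb E\ln|a|^2=\ln\frac14-\gamma_E$. It follows that $2v^2\ge J^2e^{2g}$, which contradicts Eq. (13). ∎

For $\alpha=1$ and $g$ near $0.4$, Eq. (13) reads $|V|\lesssim2.44J$. For any fixed $V$ and $\alpha>1/2$, it holds once $|g|$ is large enough. It is a sufficient condition, and we do not claim that it marks a transition.

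## IV. Dynamical properties

The physical meaning of a real spectrum is stability of the evolution without quantum jumps [3]. Theorem 1 excludes this stability for every initial occupation pattern.

**Corollary.** *For the nonexceptional parameters of Theorem 1(a), the norm $\|e^{-iHt}|\sigma\rangle\|$ grows exponentially as $t\to\infty$ for every configuration $\sigma$.*

*Proof.* The state $|\sigma\rangle$ has weight $1/L$ in every momentum sector, and all levels with $k\ne0$ are nonreal. It therefore has a nonzero component in the generalized eigenspace of some nonreal $E$. Since $H$ and $|\sigma\rangle$ are real, it also has one in that of $\bar E$. One of these two eigenvalues has positive imaginary part. ∎

With open boundaries, $H$ is similar to a Hermitian matrix and the norm stays bounded. The instability thus requires transport around the ring.

## V. Conclusion

We have shown that the clean asymmetric chain with power-law interactions has no real-spectrum phase at filling $1/2$ in the thermodynamic sense. The fraction of nonreal levels tends to one along prime lengths for every $\alpha$, every $g\ne0$ and all $V$ outside a countable set. It does so along all odd lengths for almost all parameters. On large even rings, a generic and arbitrarily weak clean interaction gives the same result. At strong coupling this remains true even if the interaction respects particle-hole symmetry, and typical eigenstates then have logarithmic rather than area-law entanglement.

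Three questions remain open. For even rings with $W=0$ and large $V$, we prove that nonreal levels exist, but not that their fraction tends to one. Outside the region (13), we give no size-independent lower bound on typical imaginary parts, so a threshold defined by a fixed cutoff is not excluded. Finally, Theorem 2(b) takes $V\to\infty$ before $L\to\infty$, and does not decide whether the chain thermalizes at fixed $V$.

## Appendix A: Regular configurations

We prove Lemma 3. Fix a large constant $q$. Call $\sigma$ regular if it satisfies (A2) and the following two conditions.

- (R1) The $4L$ words formed by the first $R-1$ letters of $\gamma\sigma$, $\gamma\in G$, differ pairwise in at least five letters.
- (R2) If $\gamma\sigma$ is within $N+2$ hops of $\sigma$, then $\gamma=T^r$ with $|r|<q$.

These conditions are $G$-invariant and imply part (i). To count failures we use independent fair bits. Conditioning on half filling increases any probability by a factor of at most $2^L/D\le\sqrt{2L}$.

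*Condition (R1).* Two words related by $\mathcal C$ alone differ everywhere. Any other pair compares sites related by a permutation with at most two fixed points. Removing one comparison from each cycle leaves a forest of at least $(R-3)/2$ comparisons, whose outcomes are independent fair bits. The probability of fewer than five differences is $O(R^42^{-R/2})$. A union bound over pairs, followed by conditioning, gives $O(R^4L^{-5/2})$.

*Condition (R2).* Suppose an excluded $\gamma\sigma$ is reached in at most $N+2$ hops. Place $m=\lfloor L/q\rfloor$ consecutive blocks of $q$ sites on the ring. By averaging over offsets, we can arrange that at most $(N+2)(m+1)/L\le m$ hops cross block boundaries. Let $\Delta_B$ be the difference between the particle numbers of $\sigma$ and $\gamma\sigma$ in block $B$. Then $\sum_B|\Delta_B|\le2m$, so at least $m/2$ blocks have $|\Delta_B|\le4$.

Apart from at most two blocks on a reflection axis, $\Delta_B$ is an affine function of at least $q$ bits with nonzero coefficients. Indeed, if $\gamma$ contains $\mathcal C$ the coefficients are positive, and otherwise $B$ is disjoint from its preimage. Such a function takes any given value with probability at most $q^{-1/2}$ [16].

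Each $\Delta_B$ shares bits with at most four others. For large $L$, any $m/2$ blocks therefore include at least $m/11$ nonexceptional ones with independent $\Delta_B$. Summing over $\gamma$, offsets and sets of blocks bounds the failure probability by

$$
\sqrt{2L}\;4L^2\,2^m(9/\sqrt q)^{m/11}.
$$

This is exponentially small in $L$ if $q$ is large enough.

*Condition (A2).* Given (R2) and Eq. (10), only odd $r$ with $3\le|r|<q$ remain. A path of $N$ right hops has $j_x\ge0$ on every bond. By Eq. (10), every window of $|r|$ sites must then contain at least $(|r|-1)/2$ particles if $r>0$, or that many holes if $r<0$. Disjoint windows violate this independently, each with probability at least $1/8$. The failure probability of (A2) is again exponentially small. Altogether $D_{\rm reg}=D[1-O(L^{-2})]$.

*Condition (A3).* Successive $R$-letter words overlap in $R-1$ letters. By (R1), a configuration all of whose words occur in $\Gamma\sigma$ must itself belong to $\Gamma\sigma$. Set $w_\eta=0$ on those words and $w_\eta=-1$ on all others. Then $W(\tau)\ne W(\sigma)$ for every $\tau\notin\Gamma\sigma$. Each equation $\mathcal E(\tau)=\mathcal E(\sigma)$ thus defines a proper affine subspace of the allowed couplings.

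*The inequality $t_+\ne t_-$.* The difference $t_+-t_-$ is a rational function of $w$, so one symmetric example suffices. By rescaling $w$ with a large factor, we may omit $U$.

A regular $\sigma$ is not alternating, so it contains $110$ at some sites $x,x+1,x+2$. Two right hops turn this into $011$. Call the result $\sigma'$. By (R1), $\sigma'\notin G\sigma$.

Suppose every $R$-letter word of $\tau$ occurs in $G\sigma\cup G\sigma'$. Each $(R-1)$-letter word of $\tau$ is then within two letters of exactly one word in (R1). This identifies its position, orientation and complementation, and successive words have consistent labels. After applying a symmetry, every word of $\tau$ therefore agrees with $\sigma$ or $\sigma'$ at the same position. Hence $\tau\in G\sigma\cup G\sigma'$.

Choose $w_\eta=0$ on the words of $G\sigma$, $w_\eta=-\delta$ on the remaining words of $G\sigma'$, and $w_\eta=-1$ otherwise, with $\delta>0$. All denominators in Eq. (11) are then positive. They are proportional to $\delta$ on $G\sigma'$ and at least one elsewhere. Some path to $T\sigma$ passes through $\sigma'$, so $t_+\to\infty$ as $\delta\to0$.

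No path contributing to $t_-$ visits $G\sigma'$. To see this, suppose one reaches $\gamma\sigma'$ after $j$ hops, with $1\le j<N$. Two more hops reach $\gamma\sigma$, so $\gamma=T^r$ by (R2). The net displacement $j-2$ is a multiple of $N$, so $j=2$. Then $T^r\sigma$ and $\sigma$ differ in at most six sites, and (R1) applied to two disjoint windows forces $r=0$. The path has therefore reached $\sigma'$ itself, using bond $(x,x+1)$. But the total current of a path to $T^{-1}\sigma$ across that bond is $1-\sigma_{x+1}=0$, a contradiction.

Thus $t_-$ stays bounded as $\delta\to0$, and $t_+\ne t_-$ for small $\delta$. ∎

## Appendix B: The pure power law on even rings

We prove Theorem 2(c) using the two-block configuration

$$
\sigma=1^{a}\,0^{c}\,1^{N-a}\,0^{N-c},\qquad a=\lfloor L/20\rfloor,\quad c=\lfloor L/8\rfloor .
$$

Any image that is not a translate differs from $\sigma$ on an interval of length proportional to $L$, which is full in one and empty in the other. Reaching it takes of order $L^2$ hops, so (A1) holds for large $L$. The window criterion of Appendix A, applied around the long gap and the long block, excludes $3\le|r|\le N$. This gives (A2).

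Suppose $U(\tau)=U(\sigma)$ for infinitely many $\alpha$. Then $\tau$ and $\sigma$ have the same number of pairs at every distance, and in particular $\tau$ has two blocks. The second difference of the cyclic pair correlation lists the separations of the four domain walls, with opposite signs for like and unlike walls. For $\sigma$, the unlike walls are at distances $a,c,N-a,N-c$, and the like walls are at $a+c$ and $N+a-c$. These six numbers are distinct. Hence $\tau$ has the same four block and gap lengths, and half filling forces $\tau\in G\sigma$. So (A3) holds with $\Gamma=G$ for all but finitely many $\alpha$.

As $\alpha\to\infty$, the difference $U(\sigma)-U(\tau)$ tends to the number of blocks of $\tau$ minus two. On the paths to $T\sigma$, all intermediate states have at least three blocks, except the two in which one block has moved completely and the other not at all. Each of these lies on exactly one path, whose other denominators tend to one.

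In these two states the short gap has length $c+1$ or $c-1$. Their denominators are asymptotic to $(c+1)^{-\alpha}$ and $-c^{-\alpha}$, respectively. Therefore $t_+\sim(c+1)^\alpha$. Exchanging particles and holes gives $t_-\sim(a+1)^\alpha$.

Thus $t_+-t_-$ is a nonzero ratio of finite sums $\sum_nc_nn^{-\alpha}$, and it has only finitely many real zeros. For all other admissible $\alpha$, Eq. (12) gives four nonreal levels in each sector $k\ne0,\pi$ at large $V$. ∎

## Appendix C: Gaussian limit of the moments

Gaussian limits are known for NN chains [10]. We need a version with power-law couplings at fixed particle number.

Each of $A$, $A^\dagger$ and $U_0$ is a sum of products of two Pauli matrices on distinct sites, with coefficients bounded by a constant times $K_{ij}=d_{ij}^{-\alpha}$. Put $K_{ii}=0$. For $\alpha>1/2$,

$$
\Lambda\equiv\sum_jK_{ij}=o(\sqrt L),\qquad {\rm Tr}\,K^2=O(L).
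$$

In the half-filled sector, the normalized trace of a Pauli string vanishes unless the string is a product of $Z$'s. For a fixed number $j$ of distinct $Z$'s it is $O(L^{-j/2})$.

Expand a fixed product of the three operators, each divided by $\sqrt L$, and represent each term by the multigraph of its site pairs. Every vertex of degree one carries a nontrivial Pauli matrix, and so supplies a factor $O(L^{-1/2})$.

Consider a connected component with $n$ vertices, $e$ edges and $\ell$ vertices of degree one. Summing its site labels along a spanning tree bounds its contribution by a constant times

$$
L^{-(e+\ell)/2}\,L\Lambda^{n-1}.
$$

This tends to zero if $e+\ell\ge n+1$. The only other connected multigraphs are cycles. A cycle of length $n$ contributes at most a constant times

$$
L^{-n/2}\,{\rm Tr}\,K^n\le L^{-n/2}\Lambda^{n-2}\,{\rm Tr}\,K^2,
$$

which tends to zero for $n\ge3$ and is bounded for $n=2$.

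Only disjoint double edges survive. Their trace factorizes into infinite-temperature pair traces up to a vanishing error, and the disjointness constraint changes the sum by $O(1/L)$. This is Wick's rule. The nonzero covariances are $1/4$ between $A$ and $A^\dagger$, and $\lim(16L)^{-1}\sum_{i<j}d_{ij}^{-2\alpha}=\zeta(2\alpha)/16$ for $U_0$. This proves Eq. (14). ∎
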